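\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[small]{titlesec}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal Indirect Measurements of a Harmonic Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraas, Graf and H\"anggli showed that a field coupled to a displaced harmonic oscillator measures its excitation number, provided the displacement is small, the excitation is bounded, and the duration $t$ is neither too short nor too long. We show that only the lower bound on $t$ is needed if the field is read through a suitable observable. Its mean square error depends neither on the state nor on the displacement. For coupling $\gamma$ it is asymptotic to $1/(2\gamma^2t)$, and no observable of the field does better in the worst case. We also find necessary and sufficient conditions, with sharp asymptotic errors, for the original pointer and for arbitrary functions of the measurement record.
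\end{abstract}

\section{Introduction}

When is it too late to read a measurement? If the observable is not a constant of motion, the apparatus drives the system away from its initial state, and a pointer which keeps following the system ends up reporting on something else. This suggests a deadline. However, the apparatus holds more than the position of one pointer, and the deadline may be due only to the way it is read. We settle this question for a model introduced by Fraas, Graf and H\"anggli \cite{FGH}.

The system is an oscillator with Hamiltonian
\begin{equation*}
H=\omega\,(N-\overline{\alpha}a-\alpha a^*)\,,\qquad N=a^*a\,,
\end{equation*}
and the observable is $N$. The apparatus is a quantum field, one quadrature of which couples to $N$ with strength $\gamma$. The other quadrature accumulates the signal. Its history is the \emph{record}, and its final value divided by $2\gamma t$ is the \emph{pointer}. It is proved in \cite{FGH} that the pointer estimates the initial value of $N$ if
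\begin{equation}\label{window}
|\alpha|\ll1\,,\qquad \langle N\rangle\ \text{is bounded}\,,\qquad \gamma^{-2}\ll t\ll|\alpha|^{-2}\gamma^{-2}\,.
\end{equation}
These conditions are sufficient. We determine the necessary and sufficient ones for three ways of reading the apparatus. The relevant parameters are
\begin{equation}\label{params}
\tau=\gamma^2t\,,\qquad \delta=\frac{\omega|\alpha|}{\sqrt{\omega^2+\gamma^4/4}}\,.
\end{equation}
Note that $\delta\cong|\alpha|$ for $\gamma^2\ll\omega$, whereas $\delta\ll|\alpha|$ in the Zeno regime $\gamma^2\gg\omega$.
\begin{enumerate}[label=\roman*)]
\item The pointer is accurate in mean square if and only if $\tau\gg1$ and $\langle2N+1\rangle\delta^2\tau\ll1$.
\item The record tells the levels $0,\dots,K$ apart if and only if $\tau\gg1$ and $\epsilon:=K\delta^2\ll1$. There is no deadline, but the probability of error levels off at about $\frac12\epsilon\log(1/\epsilon)$.
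\item The whole apparatus measures $N$ in all states and for every $\alpha$ if and only if $\tau\gg1$. For $\alpha\neq0$ the optimal mean square error is asymptotic to $1/(2\tau)$.
\end{enumerate}
The last item is the main result.

The informal reason for (ii) is as follows. The back-action causes transitions between the levels $n$ and $n+1$ at the rate $(n+1)\gamma^2\delta^2$, while the record gathers evidence about the level at the rate $2\gamma^2$. A transition occurring before the time $\log(1/\epsilon)/(2\gamma^2)$ is therefore mistaken for a different initial state. Since the transitions are coherent, the proof has to work with amplitudes.

The reason for (iii) is a symmetry. The propagator acts on the phase plane of the oscillator by a random Euclidean motion, and the field keeps these motions in coherent superposition. Now $N$ generates rotations of the initial state, and such a rotation can be traded for a rotation of the motion. The field observable generating the latter is thus shifted by exactly $N$, as in von Neumann's scheme. Its noise measures how far the law of the motion is from being rotation invariant. In suitable units the translation has mean close to $1$ and variance close to $\tau$. Hence the diffusion which heats the oscillator, and spoils the pointer, makes this noise small.

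We end with some references to related work. For systems of finite dimension, perturbed non-demolition measurements and their jumps are studied in \cite{BCFFS,BBCCNP}, and the limited information of a record about the initial state in \cite{LBAOS}. For a qubit which decays at a classical random time, optimal read-out is discussed in \cite{GBWGS}. Its exact error was found by Bugu \cite{Bu}, who also proposes, heuristically, to add the Gaussian error to the floor at finite times. The law $\epsilon\log(1/\epsilon)$ goes back to the filtering of slow Markov chains \cite{KZ}. Item (ii) is a coherent counterpart of those results. That information lost by a system can be recovered from its environment is a known principle; see \cite{KM,GHK} on asymptotic completeness and \cite{KSW} on information and disturbance. Item (iii) gives the sharp rate in a model without a stationary state, uniformly over states of unbounded energy. Its construction uses the idea of a quantum reference frame \cite{BRS}, and its lower bound uses Ozawa's method of applying the uncertainty relation to the noise operator \cite{Oz}.

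\section{Definition of the model and results}

The oscillator has the Hilbert space $\mathcal H$ spanned by the number states $\ket n$. The apparatus has the bosonic Fock space $\mathcal F$ over $L^2(\mathbb R_+)$, with vacuum $\ket\Omega$, and $\mathcal F_t$ is the tensor factor belonging to $[0,t]$. With $A_t$ the annihilation operator of $1_{[0,t]}$, the quadratures are $Q_t=A_t+A_t^*$ and $P_t=-\ii(A_t-A_t^*)$. For $\omega,\gamma>0$ and $\alpha\in\mathbb C$ the dynamics is given by the Hudson--Parthasarathy equation \cite{HP}
\begin{equation*}
\dd U_t=-\bigl(\ii H+\tfrac12\gamma^2N^2\bigr)U_t\,\dd t-\ii\gamma NU_t\,\dd P_t\,,\qquad U_0=1\,.
\end{equation*}
We work with its unitary solution found in \cite[Prop.~1]{FGH},
\begin{gather}
U_t=\ee^{-\ii\phi_tN}D(\mathcal Z_t)\ee^{-\ii G_t}\,,\qquad D(z)=\ee^{za^*-\overline za}\,,\label{U}\\
\phi_t=\omega t+\gamma P_t\,,\qquad \mathcal Z_t=\ii\omega\alpha\int_0^t\ee^{\ii\phi_s}\dd s\,,\qquad G_t=\int_0^t\im\bigl(\dot{\mathcal Z}_s^*\mathcal Z_s\bigr)\dd s\,.\nonumber
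\end{gather}
The record is the commuting family $\hat Q_s=U_s^*Q_sU_s$. By \cite[Props.~4, 5]{FGH} we have $\hat Q_s=U_t^*Q_sU_t$ for $t\ge s$, and
\begin{equation}\label{Qhat}
\hat Q_t=Q_t+2\gamma\int_0^tN_s\,\dd s\,,\qquad N_s=U_s^*NU_s=(a^*+\mathcal Z_s^*)(a+\mathcal Z_s)\,.
\end{equation}

Let $X$ be a self-adjoint operator on $\mathcal F$, read at time $t$. Let $\psi$ be, here and below, a unit vector in the domain of $N$. The mean square error of $X$ is
\begin{equation*}
\Delta_t(X,\psi)=\bigl\|(U_t^*XU_t-N)\ket{\psi,\Omega}\bigr\|^2\,,
\end{equation*}
which is infinite if $U_t\ket{\psi,\Omega}$ is not in the domain of $X$. With $\nu=\langle\psi,(2N+1)\psi\rangle$, the estimate behind (\ref{window}) reads \cite[Prop.~7]{FGH}
\begin{equation}\label{old}
\Delta_t\Bigl(\frac{Q_t}{2\gamma t},\psi\Bigr)\le C_1\nu|\alpha|^2(1+\tau)+C_2|\alpha|^4(1+\tau^2)+\frac1\tau\,.
\end{equation}

Throughout, $C$ denotes positive numerical constants, independent of all parameters and states. By $o(1)$ we mean a quantity bounded by a function of $\tau$ alone which vanishes as $\tau\to\infty$. The first result removes the two terms of (\ref{old}) that depend on $\alpha$.

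\begin{thm}[The apparatus]\label{thmA}
Let $\omega,\gamma,t>0$ and $\alpha\in\mathbb C$.
\begin{enumerate}[label=\roman*)]
\item There are a self-adjoint operator $X_t$ on $\mathcal F_t$ and a symmetric, integer-valued random variable $\xi$, whose law depends only on $\tau$ and $\omega\gamma^{-2}$, with the following properties. For every $\psi$, the outcome of $X_t$ in the state $U_t\ket{\psi,\Omega}$ is distributed as $n+\xi$, where $n$ is independent of $\xi$ and has the Born distribution $|\langle n|\psi\rangle|^2$. Moreover,
\begin{equation}\label{main}
\Delta_t(X_t,\psi)=\E\xi^2\le\frac C\tau\,,\qquad \E\xi^2=\frac{1+o(1)}{2\tau}\,.
\end{equation}
\item If $\alpha\ne0$, every self-adjoint operator $X$ on $\mathcal F$ satisfies
\begin{equation*}
\sup_\psi\Delta_t(X,\psi)\ge\max\Bigl\{\frac1{C\tau},\frac{1-o(1)}{2\tau}\Bigr\}\,.
\end{equation*}
\end{enumerate}
\end{thm}

The next result shows that no function of the record can take the place of $X_t$. Let $\PP_n$ be the law of the record in the state $\ket{n,\Omega}$. For $K\ge1$ set
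\begin{equation*}
\mathcal E_K(t)=\inf_{\hat n}\frac1{K+1}\sum_{n=0}^K\PP_n(\hat n\ne n)\,,
\end{equation*}
where $\hat n$ runs over all measurable functions of $(\hat Q_s)_{s\le t}$. Let $\Phi$ be the standard normal distribution function.

\begin{thm}[The record]\label{thmB}
Let $\alpha\neq0$ and $\epsilon=K\delta^2$. For all values of the parameters,
\begin{equation}\label{rec1}
C^{-1}\le\frac{\mathcal E_K(t)}{\Phi(-\sqrt\tau)+\epsilon\log(1+1/\epsilon)}\le C\,.
\end{equation}
There is a numerical constant $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and all $t>0$,
\begin{equation}\label{rec2}
\mathcal E_K(t)=(1+r)\Bigl(\frac{2K}{K+1}\Phi(-\sqrt\tau)+\frac\epsilon2\log\frac1\epsilon\Bigr)\,,\qquad |r|\le\frac{C}{\sqrt{\log(1/\epsilon)}}\,.
\end{equation}
\end{thm}

Finally, for the pointer itself (\ref{old}) has the following sharp form.

\begin{thm}[The pointer]\label{thmC}
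We have $\Delta_t(Q_t/2\gamma t,\psi)=(4\tau)^{-1}+d$, where
\begin{gather*}
0\le d\le C\bigl(\nu\delta^2(1+\tau)+\delta^4(1+\tau)^2\bigr)\,,\\
d=(1+o(1))\Bigl(\frac13\nu\delta^2\tau+\frac5{12}\delta^4\tau^2\Bigr)\,.
\end{gather*}
In particular, along any sequence of parameters and states the error tends to zero if and only if $\tau\to\infty$ and $\nu\delta^2\tau\to0$.
\end{thm}

\begin{remark}
The observable $X_t$ is constructed for a given $t$, and we do not claim that different $X_t$ commute. Its optimality refers to the worst initial state. We do not determine the best error of a general observable under a constraint on $\langle N\rangle$.
\end{remark}

\noindent{\bf Summary.} Of the conditions (\ref{window}), only $t\gg\gamma^{-2}$ belongs to the measurement itself. A restriction on the displacement and the excitation, namely $K\delta^2\ll1$, appears when only the record is kept. The deadline appears when the record is further reduced to the pointer.

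\section{Proofs of identities}

A rescaling of time turns $(\omega,\alpha,\gamma,t)$ into $(\omega\gamma^{-2},\alpha,1,\tau)$, see \cite[Sect.~2]{FGH}. From now on we thus take $\gamma=1$ and $\tau=t$. Unless stated otherwise we represent $\mathcal F$ as $L^2$ of Wiener space in such a way that $P_t$ is the Brownian motion $W_t$ and $\ket\Omega$ is the constant $1$. We set
\begin{equation*}
c=\ii\omega-\frac12\,,\qquad \zeta_t=-c\int_0^t\ee^{\ii\phi_s}\dd s\,,\qquad \beta=-\frac{\ii\omega\alpha}c\,.
\end{equation*}
Then $\mathcal Z_t=\beta\zeta_t$ and $|\beta|=\delta$, and the process $(\phi_t,\zeta_t)$ does not depend on $\alpha$.

\begin{lemma}\label{lem_mom}
We have $\E\zeta_t=1-\ee^{ct}$ and, for $2\le p<\infty$,
\begin{gather}
\|\zeta_t\|_p\le2+C_p\sqrt t\,,\qquad \|\zeta_t-\E\zeta_t\|_p\le C_p\sqrt t\,\min(1,|c|t)\,,\label{mom}\\
\|G_t+\omega\delta^2t\|_2\le C\delta^2(1+t)\,.\label{G}
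\end{gather}
Along any sequence of pairs $(\omega,t)$ with $t\to\infty$, the process $(t^{-1/2}\zeta_{tu})_{0\le u\le1}$ converges in law to complex Brownian motion $B$, normalized by $\E|B_u|^2=u$. In particular,
\begin{equation}\label{second}
\E|\zeta_t|^2=t(1+o(1))\,,\qquad \E\zeta_t^2=t\,o(1)\,.
\end{equation}
\end{lemma}
\begin{proof}
It\^o's formula gives, as in \cite[Sect.~5]{FGH},
\begin{equation*}
\zeta_t=1-\ee^{\ii\phi_t}+\ii M_t\,,\qquad M_t=\int_0^t\ee^{\ii\phi_s}\dd W_s\,.
\end{equation*}
We have $\|M_t\|_p\le C_p\sqrt t$ and $\|\ee^{\ii\phi_s}-\E\ee^{\ii\phi_s}\|_p\le C_p\sqrt s$. Inserting this into the two expressions for $\zeta_t$ yields (\ref{mom}).

The process $\tilde\zeta_t=\ee^{-\ii\phi_t}\zeta_t$ satisfies $\dd\tilde\zeta=(\overline c\tilde\zeta-c)\dd t-\ii\tilde\zeta\,\dd W$. Hence
\begin{equation*}
G_t=-\delta^2\im\int_0^t\overline c\,\tilde\zeta_s\,\dd s=-\delta^2\Bigl(\omega t+\im\tilde\zeta_t+\int_0^t\re\tilde\zeta_s\,\dd W_s\Bigr)\,,
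\end{equation*}
and (\ref{G}) follows from (\ref{mom}).

The brackets of $M$ are $[M,\overline M]_t=t$ and $[M,M]_t=\int_0^t\ee^{2\ii\phi_s}\dd s$. The second has mean square at most $\int_0^t\!\int_0^t\ee^{-2|u-v|}\dd u\,\dd v\le t$, for every $\omega$. So the rescaled brackets converge in probability to those of $B$. For continuous martingales this implies convergence in law \cite[Thm.~7.1.4]{EK}. The moments converge by (\ref{mom}).
\end{proof}

We next compute linear functionals $\hat Q(k)=\int k\,\dd\hat Q$ of the record, with $k$ real, bounded and of compact support. Let
\begin{equation*}
y_k=\int k\zeta_s\,\dd s\,,\qquad w_k=\int k|\zeta_s|^2\dd s\,,\qquad S_k=\beta y_ka^*+\overline{\beta y_k}\,a+\delta^2w_k\,.
\end{equation*}
Since $A_t\ket\Omega=0$, we have $Q_t\ket\Omega=-\ii P_t\ket\Omega$. Thus (\ref{Qhat}) gives
\begin{equation}\label{lin1}
\Bigl(\hat Q(k)-2N\!\int\! k\Bigr)\ket{\psi,\Omega}=\Bigl(-\ii\int k\,\dd W+2S_k\Bigr)\psi\,.
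\end{equation}
For each path the first term on the right is an imaginary number and the second a symmetric operator. Therefore, for real $b$,
\begin{equation}\label{lin2}
\Bigl\|\Bigl(\hat Q(k)-2N\!\int\! k-b\Bigr)\ket{\psi,\Omega}\Bigr\|^2=\|k\|_2^2+\E\|(2S_k-b)\psi\|^2\,.
\end{equation}

We come to the construction of $X_t$. Let $\GG=(\mathbb R/2\pi\mathbb Z)\times\mathbb C$ be the group of Euclidean motions, with Haar measure $\dd\phi\,\dd^2z/2\pi$ and product
\begin{equation*}
(\phi,z)(\phi',z')=(\phi+\phi',z+\ee^{\ii\phi}z')\,.
\end{equation*}
The process $g_t=(\phi_t,\zeta_t)\in\GG$ satisfies $g_{s+t}=g_sg_t'$, with $g_t'$ an independent copy of $g_t$. Its law has a density $p_t$ for all $t>0$, by Lemma~\ref{lem_short} below and convolution. Let $r_\theta(\phi,z)=(\phi+\theta,\ee^{\ii\theta}z)$ be left multiplication by $(\theta,0)$, and let $\mathcal R$ be the vector field generating this flow.

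For $\mathcal V$ equal to $\mathcal R$, $\partial_\phi$ or a derivative in $z$, the Fisher information of a density $p$ is
\begin{equation*}
I(\mathcal V,p)=4\|\mathcal V\sqrt p\|_2^2=\int\frac{(\mathcal Vp)^2}p\,.
\end{equation*}
Equivalently, it is the least constant $I\le\infty$ for which
\begin{equation}\label{dual}
\Bigl(\int p\,\mathcal Vf\Bigr)^2\le I\int pf^2\,,\qquad (f\in C_c^\infty(\GG,\mathbb R))\,.
\end{equation}
In particular it is lower semicontinuous under weak convergence. We set
\begin{equation*}
I_t=I(\mathcal R,p_t)\,,\qquad J_t=I(\partial_{\re z},p_t)+I(\partial_{\im z},p_t)\,.
\end{equation*}

\begin{proposition}\label{prop_X}
There are $X_t$ and $\xi$ as in Theorem~\ref{thmA}(i), with (\ref{main}) replaced by $\Delta_t(X_t,\psi)=\E\xi^2=I_t/4$.
\end{proposition}
\begin{proof}
Define $\Lambda$ on $L^2(\GG)$ by $\ee^{-\ii\theta\Lambda}f=f\circ r_\theta$. Its spectrum is $\mathbb Z$. The unitaries $u(\phi,z)=\ee^{-\ii\phi N}D(\beta z)$ satisfy
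\begin{equation*}
u(r_\theta g)=u(g)\ee^{-\ii\theta N}\,,
\end{equation*}
because $\ee^{\ii\theta N}D(z)\ee^{-\ii\theta N}=D(\ee^{\ii\theta}z)$. Hence multiplication by $u(g)$ is a unitary $\Xi$ on $\mathcal H\otimes L^2(\GG)$ with
\begin{equation}\label{vN}
\ee^{-\ii\theta\Lambda}\,\Xi=\Xi\,\bigl(\ee^{-\ii\theta N}\otimes\ee^{-\ii\theta\Lambda}\bigr)\,.
\end{equation}
The map
\begin{equation*}
Vf=\ee^{-\ii G_t}\frac{f(g_t)}{\sqrt{p_t(g_t)}}
\end{equation*}
is an isometry from $L^2(\{p_t>0\})$ to $\mathcal F_t$. Its range has infinite codimension, because the conditional law of $g_{t/2}$ given $g_t$ has a density. We may thus extend $V$ to an isometry on $L^2(\GG)$. Let $X_t=V\Lambda V^*$ on the range of $V$, and $X_t=0$ on its complement.

By (\ref{U}) we have $U_t\ket{\psi,\Omega}=V\Xi(\psi\otimes\sqrt{p_t})$, and so by (\ref{vN})
\begin{equation*}
\ee^{-\ii\theta X_t}U_t\ket{\psi,\Omega}=V\Xi\bigl(\ee^{-\ii\theta N}\psi\otimes\ee^{-\ii\theta\Lambda}\sqrt{p_t}\bigr)\,.
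\end{equation*}
The characteristic function of $X_t$ is therefore the product of that of $N$ in $\psi$ and that of $\Lambda$ in $\sqrt{p_t}$. The second factor is real, and defines $\xi$. We shall see in Lemma~\ref{lem_fisher} that $I_t<\infty$. Differentiating at $\theta=0$ then gives
\begin{equation*}
(X_tU_t-U_tN)\ket{\psi,\Omega}=V\Xi(\psi\otimes\Lambda\sqrt{p_t})\,,
\end{equation*}
whose squared norm is $\|\Lambda\sqrt{p_t}\|_2^2=I_t/4$.
\end{proof}

\section{Proofs of bounds}

\subsection{The pointer}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply (\ref{lin2}) with $k=1_{[0,t]}/2t$ and $b=0$. Then $\|k\|_2^2=1/4t$. With $y=t^{-1}\int_0^t\zeta_s\dd s$ and $w=t^{-1}\int_0^t|\zeta_s|^2\dd s$ the other term is
\begin{equation*}
d=\nu\delta^2\E|y|^2+\delta^4\E w^2+2\re\bigl(\beta^2\E[y^2]\langle a^{*2}\rangle\bigr)+4\delta^2\re\bigl(\beta\E[wy]\langle a^*\rangle\bigr)\,,
\end{equation*}
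where $|\langle a^{*2}\rangle|$ and $|\langle a^*\rangle|^2$ are at most $\nu$. The upper bound follows from (\ref{mom}). By Lemma~\ref{lem_mom} the moments of $(y/\sqrt t,w/t)$ converge, uniformly in $\omega$, to those of $(\int_0^1B,\int_0^1|B|^2)$. We have
\begin{equation*}
\E\Bigl|\int_0^1B\Bigr|^2=\frac13\,,\qquad \E\Bigl(\int_0^1|B|^2\Bigr)^2=\int_0^1\!\!\int_0^1\bigl(uv+(u\wedge v)^2\bigr)\dd u\,\dd v=\frac5{12}\,.
\end{equation*}
The limits of $\E y^2/t$ and $\E[wy]/t^{3/2}$ vanish by rotation invariance. This gives the asymptotics, since $2\sqrt\nu\delta^3t^{3/2}\le\nu\delta^2t+\delta^4t^2$. The last claim follows, as $\nu\ge1$.
\end{proof}

\subsection{The apparatus}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Let $\Psi=\ket{\psi,\Omega}$ with $\Delta_t(X,\psi)<\infty$. Let $O=U_t^*O_0U_t$, where $O_0$ is an observable of the oscillator. Since $X$ and $O_0$ act on different factors, $\langle U_t^*XU_t\Psi,O\Psi\rangle$ is real. The Cauchy--Schwarz inequality gives
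\begin{equation}\label{rob}
\Delta_t(X,\psi)\ge\frac{(\im\langle N\Psi,O\Psi\rangle)^2}{\|O\Psi\|^2}\,.
\end{equation}
We take $\psi=m^{-1/2}\sum_{j=0}^{m-1}\ee^{\ii j\vartheta}\ket{n+j}$ with $m=\lceil n^{1/4}\rceil$, and let $n\to\infty$ at fixed parameters. Writing $\simeq$ for equality up to terms negligible against $\sqrt n$, we have
\begin{equation*}
a\psi\simeq\sqrt n\,\ee^{\ii\vartheta}\psi\,,\qquad a^*\psi\simeq\sqrt n\,\ee^{-\ii\vartheta}\psi\,,\qquad (N-n)\psi\simeq0\,.
\end{equation*}

First let $O_0=N-n$. By (\ref{Qhat}),
\begin{equation*}
O\Psi\simeq2\sqrt n\,\re(\beta\ee^{-\ii\vartheta}\zeta_t)\Psi\,,\qquad \im\langle N\Psi,O\Psi\rangle=\im\bigl(\beta\langle a^*\rangle\E\zeta_t\bigr)\,.
\end{equation*}
For a suitable $\vartheta$ the last expression is $\simeq\sqrt n\,\delta|\E\zeta_t|$. As $\delta\ne0$, (\ref{rob}) yields
\begin{equation*}
\sup_\psi\Delta_t(X,\psi)\ge\frac{|\E\zeta_t|^2}{2(\E|\zeta_t|^2+|\E\zeta_t^2|)}\,.
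\end{equation*}
By Lemma~\ref{lem_mom} this equals $(1-o(1))/2t$, and is at least $1/Ct$ for $t\ge1$.

Next let $O_0=(\ee^{\ii\omega t}a-\ee^{-\ii\omega t}a^*)/2\ii$ and $\vartheta=0$. From $U_t^*aU_t=\ee^{-\ii\phi_t}(a+\mathcal Z_t)$ we get
\begin{equation*}
O\Psi\simeq-\sqrt n\,(\sin W_t)\Psi\,,\qquad \im\langle N\Psi,O\Psi\rangle=\tfrac12\ee^{-t/2}\re\langle a\rangle\,.
\end{equation*}
Now (\ref{rob}) gives the bound $1/(4\sinh t)$, which covers $t\le1$.
\end{proof}

By Proposition~\ref{prop_X}, the upper bound is a matter of estimating $I_t$. We start from short times. Let $s_0=\min(1,1/\omega)$.

\begin{lemma}\label{lem_short}
For $0<s\le s_0$ the law of $g_s$ has a density, and $I_s\le C/s$. For $s_0/2\le s\le s_0$ we also have $J_s\le C/s$.
\end{lemma}

The proof is in the Appendix. It uses Malliavin calculus, which was applied in \cite{ABBF} to gradient estimates for the case $\omega=0$, the planar kinetic Brownian motion. To reach all times we use entropy instead, following the ideas of \cite{St,Ba} for sums of independent variables and of \cite{BDKY} for random walks. Let $h(t)=-\int p_t\log p_t$. Let $h_0(t)\le0$ be the entropy of the angle $\phi_t$ with respect to $\dd\phi/2\pi$, and set
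\begin{equation*}
\overline h(t)=h_0(t)+\log(\pi\ee\Var\zeta_t)\,,\qquad \Var\zeta_t=\E|\zeta_t-\E\zeta_t|^2\,.
\end{equation*}

\begin{lemma}\label{lem_entropy}
We have $I_t=I(\partial_\phi,p_t)$ and, for $0<s<t$,
\begin{equation}\label{dB}
\tfrac12(t-s)I_t\le\overline h(t)-h(s)\,.
\end{equation}
\end{lemma}
\begin{proof}
The rotations $r_\theta$ commute with right multiplication. Applying (\ref{dual}) for $p_s$ to the function $g\mapsto\E f(gg'_{t-s})$ and using Jensen's inequality, we see that $I_t$ is non-increasing.

Let $p_t^\eta$ be the density of $(\phi_t,\zeta_t+\sqrt\eta\,\mathsf g)$, where $\mathsf g$ is an independent standard complex Gaussian and $\eta\ge0$. The process $u\mapsto\phi_t-\phi_{t-u}$ has the same law on $[0,t]$ as $\phi$. Consequently $p_t^\eta$ is invariant under the involution
\begin{equation*}
(\phi,z)\mapsto\bigl(\phi,(c/\overline c)\ee^{\ii\phi}\overline z\bigr)\,.
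\end{equation*}
This map preserves Haar measure and conjugates $r_\theta$ to $(\phi,z)\mapsto(\phi+\theta,z)$. Hence $I(\mathcal R,p_t^\eta)=I(\partial_\phi,p_t^\eta)$.

Let now $\eta>0$. Identifying $\mathbb C$ with $\mathbb R^2$, the density $p=p_t^\eta$ solves
\begin{equation*}
\partial_tp=\tfrac12\partial_\phi^2p-\omega\partial_\phi p+(c\ee^{\ii\phi})\cdot\nabla_zp\,.
\end{equation*}
Given the real number $\phi_t=x$, we may write $\phi_{tu}=xu+\sqrt t\,b_u$ with a Brownian bridge $b$. This shows that $p$ is smooth for $t>0$. Since $|\zeta_t|\le|c|t$, it also shows that $p$ and each of its derivatives are at most $\ee^{-|z|^2/\eta+C'(1+|z|)}$ in modulus, and that $p\ge\ee^{-|z|^2/\eta-C'(1+|z|)}$. Here $C'$ depends on the parameters, locally uniformly in $t$. We may therefore differentiate the entropy and integrate by parts. The first order terms are divergence free and drop out, so that
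\begin{equation*}
\frac12\int_s^tI(\mathcal R,p_u^\eta)\,\dd u=\int p_s^\eta\log p_s^\eta-\int p_t^\eta\log p_t^\eta\,.
\end{equation*}
Convolution increases entropy, entropy is subadditive, and Gaussians maximize it at given variance. So the right side is at most $h_0(t)+\log(\pi\ee(\Var\zeta_t+\eta))-h(s)$. As $\eta\to0$, lower semicontinuity and Fatou's lemma give $\frac12\int_s^tI_u\dd u\le\overline h(t)-h(s)$. Monotonicity yields (\ref{dB}).
\end{proof}

\begin{lemma}\label{lem_fisher}
We have $J_t\le C/t$ for $t\ge s_0/2$, and $I_t\le C/t$ for all $t>0$.
\end{lemma}
\begin{proof}
Write $t=ms$ with $m\in\mathbb N$ and $s_0/2\le s\le s_0$, and accordingly $g_t=g^{(1)}\cdots g^{(m)}$ with independent factors. The score $\sigma=-\nabla_zp_s/p_s$, viewed as complex valued, satisfies $\E\sigma(g_s)=0$ and $\E|\sigma(g_s)|^2=J_s$. Translating the $z$-component of $g^{(j)}$ by $v$ translates $\zeta_t$ by $\ee^{\ii\phi_{(j-1)s}}v$. Hence, for each $j$,
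\begin{equation*}
\E\nabla_zf(g_t)=\E\bigl[f(g_t)\,\ee^{\ii\phi_{(j-1)s}}\sigma(g^{(j)})\bigr]\,.
\end{equation*}
The $m$ weights are martingale differences. Averaging over $j$ and using (\ref{dual}) gives $J_t\le J_s/m\le C/t$.

A density on $\mathbb R^2$ with finite variance and Fisher information $J$ has entropy at least $\log(4\pi\ee/J)$; this is Stam's inequality, see \cite{DCT}. We apply it conditionally on the angle. By Jensen's inequality,
\begin{equation*}
h(s)\ge h_0(s)+\log(4\pi\ee/J_s)\ge h_0(s)+\log s-C\,,\qquad (s\ge s_0/2)\,.
\end{equation*}
For the wrapped Gaussian, $|h_0(t)-\frac12\log\min(t,1)|\le C$. Moreover $\Var\zeta_t\le Ct$ by (\ref{mom}). Thus $\overline h(t)-h(t/2)\le C$ for $t\ge s_0$, and (\ref{dB}) gives $I_t\le C/t$. Smaller times are covered by Lemma~\ref{lem_short}.
\end{proof}

This proves the first half of (\ref{main}). The second half is the subject of Sect.~\ref{sec_limit}.

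\subsection{The record}

In order to compute with the record we diagonalize $Q$ instead of $P$. Thus $Q_u$ becomes the coordinate $Y_u$ on Wiener space, and $\ket\Omega$ is again the constant $1$. Let $\Psi_m(t)=U_t\ket{m,\Omega}$. An event $A$ determined up to time $t$ has probability $\PP_m(A)=\|1_A\Psi_m(t)\|^2$.

For a real step function $f$, the coherent state $\ee^{-\ii\int f\dd P}\ket\Omega$ is represented by $\exp(\int f\dd Y-\int f^2)$. In particular $\ee^{-\ii m\phi_t}\ket\Omega$ becomes
\begin{equation*}
\Omega_m(t)=\exp(mY_t-m^2t-\ii\omega mt)\,.
\end{equation*}
Then $|\Omega_m(t)|^2$ is the density, up to time $t$, of the law $\QQ_m$ under which $B^m_u=Y_u-2mu$ is a real Brownian motion. We write $\E_m$ for the expectation under $\QQ_m$. For $m'=m\pm1$ we set
\begin{equation*}
R_u=\frac{\Omega_m(u)}{\Omega_{m'}(u)}=\exp(\mp B_u^{m'}-u\pm\ii\omega u)\,,\qquad F_t^{mm'}=\int_0^tR_u\,\dd B_u^{m'}\,.
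\end{equation*}
Thus $|R_u|^2$ is the likelihood ratio of $\QQ_m$ to $\QQ_{m'}$. Under $\QQ_m$, its logarithm $\ell_u$ equals $2u$ plus twice a Brownian motion. Under $\QQ_{m'}$, the law of $|F_t^{mm'}|$ is the same for all pairs, and its second moment is $t$. An event is called increasing if it is preserved when the path $Y$ is raised pointwise, and decreasing if its complement is increasing.

The proof of Theorem~\ref{thmB} rests on three lemmas. We write $\epsilon_n=(n+1)\delta^2$, and $\epsilon_0$ is a sufficiently small numerical constant.

\begin{lemma}\label{lem_first}
Let $\epsilon_n\le\epsilon\le\epsilon_0$, $L=\log(1/\epsilon)$, $t\le4L$ and $m\in\{n,n+1\}$. Up to a vector of norm at most $C\sqrt\epsilon$,
\begin{equation}\label{first}
\ee^{-\ii\omega\delta^2t}\Psi_m(t)=\Omega_m(t)\ket m+\sum_{m'=m\pm1}\lambda_{mm'}\Omega_{m'}(t)F_t^{mm'}\ket{m'}\,,
\end{equation}
with constants satisfying $|\lambda_{mm'}|^2=\max(m,m')\delta^2$. Let $A$ be an event determined up to time $t$. If $A$ is increasing and $m'=m-1$, or decreasing and $m'=m+1$, then
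\begin{equation}\label{outer}
\bigl\|1_A\lambda_{mm'}\Omega_{m'}(t)F_t^{mm'}\bigr\|\le C\sqrt\epsilon\,L\,\QQ_m(A)^{1/4}\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem_trunc}
For $b>1$ and $t\ge\log b$ we have
$\E_{m'}\bigl[|F_t^{mm'}|^2\wedge b\bigr]\ge\frac12\log b-C$.
\end{lemma}

\begin{lemma}\label{lem_floor}
For all parameters and every event $A$ of the record up to a time $t$,
\begin{equation*}
\PP_n(A)+\PP_{n+1}(A^c)\ge C^{-1}\min(1,\epsilon_n)\,.
\end{equation*}
\end{lemma}

We first deduce the theorem and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Upper bound in (\ref{rec2}).} Let $L=\log(1/\epsilon)$ and $T=\min(t,4L)$. We use Wald's sequential test \cite{Wa}. For $n<K$ let $\ell_u=-2Y_u+2(2n+1)u$, which belongs to the pair $(m,m')=(n,n+1)$. Let $\sigma$ be the smaller of $T$ and the first time at which $|\ell|=L$. The events $A_n=\{\ell_\sigma<0\}$ are increasing, and $A_{n+1}\subset A_n$. Let $\hat n$ be the number of those which occur. Then
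\begin{equation}\label{sum}
\sum_{n=0}^K\PP_n(\hat n\ne n)=\sum_{n=0}^{K-1}\bigl(\PP_n(A_n)+\PP_{n+1}(A_n^c)\bigr)\,.
\end{equation}
Under $\QQ_n$ the process $\ee^{-\ell}$ is a martingale, and $2\E_n\sigma=\E_n\ell_\sigma\le L$. Since $\Phi(-\sqrt{4L})\le\epsilon^2$, we get
\begin{equation*}
q:=\QQ_n(A_n)\le\ee^{-L}+\Phi(-\sqrt T)\le\Phi(-\sqrt t)+2\epsilon\,.
\end{equation*}
For $F=F^{n,n+1}$, the It\^o isometry and a change of measure give
\begin{align*}
\E_{n+1}\bigl[1_{A_n}|F_T|^2\bigr]&\le\E_{n+1}\int_0^\sigma|R_u|^2\dd u+\E_{n+1}\Bigl[1_{A_n}\int_\sigma^T|R_u|^2\dd u\Bigr]\\
&\le\E_n\sigma+Tq\le\tfrac12L+4Lq\,.
\end{align*}
By Lemma~\ref{lem_first} at time $T$,
\begin{equation*}
\PP_n(A_n)^{1/2}\le\bigl(q+\tfrac12\epsilon_nL+4\epsilon Lq\bigr)^{1/2}+C\sqrt\epsilon\,(1+Lq^{1/4})\,.
\end{equation*}
With $\mu=\Phi(-\sqrt t)+\epsilon L$, the last term is at most $C(\mu/L)^{1/2}$. Hence
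\begin{equation*}
\PP_n(A_n)\le\Phi(-\sqrt t)+\tfrac12\epsilon_nL+CL^{-1/2}\mu\,.
\end{equation*}
The same argument, with the two levels exchanged, bounds $\PP_{n+1}(A_n^c)$. It remains to use (\ref{sum}) and $\sum_{n<K}\epsilon_n=(K+1)\epsilon/2$.

\medskip\noindent\emph{Lower bound in (\ref{rec2}).} For any estimator, (\ref{sum}) holds with $\ge$ if we take $A_n=\{\hat n>n\}$. Since $\epsilon_n\le\epsilon$ for $n<K$, it suffices to show that, for every event $A$ up to time $t$,
\begin{equation}\label{pair}
E:=\PP_n(A)+\PP_{n+1}(A^c)\ge(1-CL^{-1/2})\bigl(2\Phi(-\sqrt t)+\epsilon_nL\bigr)\,,
\end{equation}
where now $L=\log(1/\epsilon_n)$. We use Lemma~\ref{lem_first} with $\epsilon_n$ in place of $\epsilon$. Let $b=1/(\epsilon_nL^2)$, $F=F^{n,n+1}$ and $F'=F^{n+1,n}$.

Suppose first that $t\le4L$. By the Neyman--Pearson lemma, $q':=\QQ_n(A)+\QQ_{n+1}(A^c)\ge2\Phi(-\sqrt t)$. Keeping only the levels $n$ and $n+1$ in (\ref{first}), we obtain
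\begin{align*}
\bigl(\sqrt E+C\sqrt{\epsilon_n}\bigr)^2&\ge q'+\epsilon_n\E_{n+1}\bigl[1_A|F_t|^2\bigr]+\epsilon_n\E_n\bigl[1_{A^c}|F_t'|^2\bigr]\\
&\ge(1-\epsilon_nb)q'+2\epsilon_n\E_{n+1}\bigl[|F_t|^2\wedge b\bigr]\,.
\end{align*}
If $t\ge L$, then (\ref{pair}) follows from Lemma~\ref{lem_trunc}. If $t<L$ it follows from the first term alone, because $\epsilon_nL\le L^{-1/2}\Phi(-\sqrt t)$.

Suppose next that $t>T:=4L$. Then $\Phi(-\sqrt t)\le\epsilon_n^2$ is negligible. The projection $\Pi=U_TU_t^*1_AU_tU_T^*$ commutes with all functions of $(Y_u)_{u\le T}$. Let $S=\{\ell_T<0\}$ and $\Psi_m=\ee^{-\ii\omega\delta^2T}\Psi_m(T)$. Then $E=E_S+E_{S^c}$, where
\begin{equation*}
E_S=\|\Pi1_S\Psi_n\|^2+\|(1-\Pi)1_S\Psi_{n+1}\|^2\,.
\end{equation*}
The point is that on $S$ the two states are nearly parallel, path by path. Set
\begin{equation*}
f=1_S\min\bigl(1,\sqrt b/|F_T|\bigr)\,,\qquad f'=\lambda_{n,n+1}F_Tf\,,\qquad \Theta=f'\Omega_{n+1}(T)\ket{n+1}\,.
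\end{equation*}
We have $|f|\le1_S$ and $|f'|\le1_S/L$. The event $S$ is increasing and $\QQ_n(S)\le\epsilon_n^2$, so Lemma~\ref{lem_first} gives $\|f\Psi_n-\Theta\|\le C\sqrt{\epsilon_n}$. It also gives $\|f'\Psi_{n+1}-\Theta\|\le CL^{-1}\sqrt{\epsilon_nL}$. Since $f$ and $f'$ commute with $\Pi$,
\begin{equation*}
\sqrt{E_S}\ge\bigl(\|\Pi f\Psi_n\|^2+\|(1-\Pi)f'\Psi_{n+1}\|^2\bigr)^{1/2}\ge\|\Theta\|-C\sqrt{\epsilon_n}\,.
\end{equation*}
By Lemma~\ref{lem_trunc} and $\QQ_{n+1}(S^c)\le\epsilon_n^2$,
\begin{equation*}
\|\Theta\|^2=\epsilon_n\E_{n+1}\bigl[1_S(|F_T|^2\wedge b)\bigr]\ge\epsilon_n\bigl(\tfrac12L-\log L-C\bigr)\,.
\end{equation*}
Exchanging the two levels gives the same bound for $E_{S^c}$, and (\ref{pair}) follows.

\medskip\noindent\emph{Proof of (\ref{rec1}).} For $\epsilon\le\epsilon_0$ it follows from (\ref{rec2}). For $\epsilon>\epsilon_0$ the denominator lies between two positive numerical constants, and $\mathcal E_K\le1$. At least half of the values $n<K$ have $\epsilon_n\ge\epsilon/2$. Lemma~\ref{lem_floor} and (\ref{sum}), used with $\ge$ as above, then give $\mathcal E_K\ge C^{-1}$.
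\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_first}]
Taylor's formula gives
\begin{equation*}
\|(D(z)-1-za^*+\overline za)\ket m\|\le C(m+1)|z|^2\,.
\end{equation*}
By (\ref{U}), (\ref{mom}) and (\ref{G}), the left side of (\ref{first}) thus equals
\begin{equation*}
\ee^{-\ii\phi_tN}\bigl(1+\beta\zeta_ta^*-\overline{\beta\zeta_t}\,a\bigr)\ket{m,\Omega}
\end{equation*}
up to an error $C\epsilon(1+t)\le C\sqrt\epsilon$. For $m'=m\pm1$ and $u\le t$, the vector $\ee^{-\ii m'\phi_t\pm\ii\phi_u}\ket\Omega$ is represented by $\Omega_{m'}(t)R_u$. The component along $\ket{m+1}$ is therefore
\begin{equation*}
\sqrt{m+1}\,\beta\,\Omega_{m+1}(t)\Bigl(-c\int_0^tR_u\dd u\Bigr)=\sqrt{m+1}\,\beta\,\Omega_{m+1}(t)\bigl(1-R_t-F_t^{m,m+1}\bigr)\,,
\end{equation*}
where we used $\dd R=R(c\,\dd u-\dd B^{m+1})$. Likewise, the component along $\ket{m-1}$ is $-\sqrt m\,\overline\beta\,\Omega_{m-1}(t)(1-R_t+F_t^{m,m-1})$. Since $\|\Omega_{m'}(t)(1-R_t)\|\le2$, this proves (\ref{first}).

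For (\ref{outer}) write $F_t^{mm'}=\sum_{0\le j<t}R_jF^{(j)}$ with
\begin{equation*}
F^{(j)}=\int_j^{(j+1)\wedge t}\frac{R_u}{R_j}\,\dd B_u^{m'}\,.
\end{equation*}
Under $\QQ^{(j)}=|R_j|^2\QQ_{m'}$ the path has drift $2m$ before time $j$ and $2m'$ afterwards. So $F^{(j)}$ has a fourth moment bounded by $C$ under this law, and $\QQ^{(j)}(A)\le\QQ_m(A)$ by the monotonicity of $A$. By H\"older's inequality each of the at most $4L+1$ terms contributes at most $C\sqrt\epsilon\,\QQ_m(A)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_trunc}]
Let $\sigma'$ be the first time at which $\ell=\log b$, and let $\sigma=\sigma'\wedge t$. Under $\QQ_m$ both the mean and the variance of $\sigma'$ equal $\frac12\log b$. The inequality $(x-y)_+\le x^2/4y$, valid for $y>0$, gives $\E_m(\sigma'-t)_+\le\frac14$. Writing $F=F^{mm'}$, we get
\begin{equation*}
\E_{m'}|F_\sigma|^2=\E_{m'}\int_0^\sigma|R_u|^2\dd u=\E_m\sigma\ge\tfrac12\log b-\tfrac14\,.
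\end{equation*}
Similarly, given the past up to a time $u<\sigma$, the $\QQ_{m'}$-expectation of $\int_u^\sigma|R_v|^2\dd v$ is at most $\frac12|R_u|^2(\log b-\ell_u)$. The expected occupation density of $\ell$ under $\QQ_m$ is at most $\frac12$. Hence
\begin{align*}
\E_{m'}\Bigl(\int_0^\sigma|R_u|^2\dd u\Bigr)^2&\le\E_m\int_0^\sigma\ee^{\ell_u}(\log b-\ell_u)\,\dd u\\
&\le\frac12\int_{-\infty}^{\log b}\ee^x(\log b-x)\,\dd x=\frac b2\,.
\end{align*}
By the Burkholder--Davis--Gundy inequality, $\E_{m'}|F_\sigma|^4\le Cb$. Finally $\QQ_{m'}(\sigma<t)\le1/b$, and $x\wedge b\ge x-x^2/b$ for $x\ge0$. Thus
\begin{equation*}
\E_{m'}\bigl[|F_t|^2\wedge b\bigr]\ge\E_{m'}\bigl[|F_\sigma|^2\wedge b\bigr]-1\ge\E_{m'}|F_\sigma|^2-C\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_floor}]
We show that the record carries information about the phase of the oscillator, and that this obstructs a sharp reading of $N$. We return to the representation of Sect.~3, and we may assume $t\ge1$.

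Let $\Pi=U_t^*1_AU_t$ and $\Psi_m=\ket{m,\Omega}$. A self-adjoint function $O$ of the record commutes with $\Pi$, so that
\begin{equation*}
\langle\Psi_{n+1},O\Psi_n\rangle=\langle O\Psi_{n+1},\Pi\Psi_n\rangle+\langle(1-\Pi)\Psi_{n+1},O\Psi_n\rangle\,.
\end{equation*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
E:=\PP_n(A)+\PP_{n+1}(A^c)\ge\frac{|\langle\Psi_{n+1},O\Psi_n\rangle|^2}{\|O\Psi_n\|^2+\|O\Psi_{n+1}\|^2}\,.
\end{equation*}
Take $O=\hat Q(k)-2\delta^2\E w_k$, where $k$ is supported in $[0,s]$ with $s\le1$, $\int k=0$ and $\|k\|_2=1$. By (\ref{lin1}) and (\ref{lin2}),
\begin{equation}\label{CR}
E\ge\frac{2\epsilon_n|\E y_k|^2}{1+8\epsilon_n\E|y_k|^2+4\delta^4\Var w_k}\,.
\end{equation}

Let $\rho=\min(1,|c|s)$. For $u\le s$, (\ref{mom}) and $|\zeta_u|\le|c|u$ give $\|\zeta_u\|_4\le C\rho$ and $\|\zeta_u-\E\zeta_u\|_4\le C\rho\sqrt s$. Hence $\Var|\zeta_u|^2\le C\rho^4s$, and by $\|k\|_1\le\sqrt s$
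\begin{equation*}
\E|y_k|^2\le C\rho^2s\,,\qquad \Var w_k\le C\rho^4s^2\,.
\end{equation*}
For $u,v\in[0,1]$ we have
\begin{equation*}
|\ee^{cu}-\ee^{cv}|^2\ge C^{-1}\bigl((u-v)^2+1-\cos\omega(u-v)\bigr)\,.
\end{equation*}
The average of the bracket over $[0,s]^2$ is $s^2/6+1-(\sin(\omega s/2)/(\omega s/2))^2\ge C^{-1}\rho^2$. So the function $\ee^{cu}$, minus its mean over $[0,s]$, has squared $L^2$-norm at least $C^{-1}\rho^2s$ there. Let $k$ be proportional to the larger of its real and imaginary parts. Then $|\E y_k|^2=|\int k\ee^{cu}\dd u|^2\ge C^{-1}\rho^2s$.

With $x=\epsilon_n\rho^2s$ and $\delta^2\le\epsilon_n$, (\ref{CR}) becomes $E\ge C^{-1}x/(1+x+x^2)$. Since $|c|\ge\frac12$, we can choose $s\le1$ such that $x=\frac14\min(1,\epsilon_n)$.
\end{proof}

\section{Proof of the limiting regime}\label{sec_limit}

It remains to find the constant in (\ref{main}). It comes from a central limit theorem for the entropy, in the spirit of \cite{Ba}, which holds uniformly in $\omega$.

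\begin{lemma}\label{lem_clt}
We have $h(t)\ge\log(\pi\ee t)-o(1)$.
\end{lemma}
\begin{proof}
Take any sequence $(\omega_j,t_j)$ with $t_j\to\infty$. Let $q_j$ be the density of $(\phi_{t_j},\zeta_{t_j}/\sqrt{t_j})$, whose entropy is $h(t_j)-\log t_j$. By Lemmas~\ref{lem_mom}, \ref{lem_entropy} and \ref{lem_fisher},
\begin{equation*}
\|\partial_\phi\sqrt{q_j}\|_2^2\le\frac C{t_j}\,,\qquad \|\nabla_z\sqrt{q_j}\|_2^2\le C\,,\qquad \int|z|^2q_j\le C\,.
\end{equation*}
By the theorems of Rellich and Sobolev, $\sqrt{q_j}$ is precompact in $L^2(\GG)$ and bounded in $L^6(\GG)$. Along a subsequence, $q_j\to q$ in $L^1\cap L^2$ and almost everywhere. The limit does not depend on $\phi$, and by Lemma~\ref{lem_mom} its marginal in $z$ is a standard complex Gaussian. Thus $q=\pi^{-1}\ee^{-|z|^2}$.

We apply Fatou's lemma to $q_j^2-q_j\log q_j\ge0$ and use $\int q_j^2\to\int q^2$. This gives
\begin{equation*}
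\liminf_j\Bigl(-\int q_j\log q_j\Bigr)\ge-\int q\log q=\log(\pi\ee)\,.
\end{equation*}
As the sequence was arbitrary, the claim holds uniformly in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
In view of Proposition~\ref{prop_X} and Lemma~\ref{lem_fisher}, we only have to show $tI_t=2+o(1)$. By (\ref{second}) and $h_0\le0$ we have $\overline h(t)\le\log(\pi\ee t)+o(1)$. Use (\ref{dB}) with $s=(1-\theta)t$, where $0<\theta<1$, together with Lemma~\ref{lem_clt}. Then
\begin{equation*}
\limsup_{t\to\infty}\,\sup_\omega\,tI_t\le\frac2\theta\log\frac1{1-\theta}\,,
\end{equation*}
and the right side tends to $2$ as $\theta\to0$. The opposite bound follows from part (ii) applied to $X_t$, since $I_t$ does not depend on $\alpha$.
\end{proof}

\appendix
\section{Appendix}

We prove Lemma~\ref{lem_short}. Let $\mathsf D$ be the Malliavin derivative and $\mathsf D^*$ its adjoint. We use two facts from \cite[Prop.~1.3.1, Thm.~2.1.1]{Nu}. First, if $k$ and $\mathsf Dk$ are square integrable, then $k$ is in the domain of $\mathsf D^*$ and
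\begin{equation}\label{skor}
\E(\mathsf D^*k)^2\le\E\|k\|^2+\E\|\mathsf Dk\|^2\,.
\end{equation}
Second, a smooth random vector whose derivatives are almost surely linearly independent has a density.

Let $\kappa=\omega s+\sqrt s\le2$ and $\lambda=\omega s/\kappa$. By Brownian scaling we may write
\begin{equation*}
\phi_{su}=\kappa\chi_u\,,\qquad \chi_u=\lambda u+(1-\lambda)W_u\,,\qquad (0\le u\le1)\,.
\end{equation*}
Set $Z=-\zeta_s/c=s\int_0^1\ee^{\ii\kappa\chi_u}\dd u$ and
\begin{equation*}
v_0(r)=1\,,\qquad v_1(r)=\int_r^1\cos\kappa\chi_u\,\dd u\,,\qquad v_2(r)=\int_r^1\frac{\sin\kappa\chi_u}\kappa\,\dd u\,.
\end{equation*}
Then $\mathsf D\phi_s=\sqrt s\,v_0$ and $\mathsf DZ=s^{3/2}(\ii v_1-\kappa v_2)$. Moreover $|v_i|\le1+\|\chi\|_\infty$ and $|\mathsf Dv_i|\le2$. Let $\Sigma$ be the Gram matrix of $v_0,v_1,v_2$ in $L^2[0,1]$. We claim that
\begin{equation}\label{gram}
\E\|\Sigma^{-1}\|^p\le C_p\,,\qquad (1\le p<\infty)\,.
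\end{equation}

Let $w\in\mathbb R^3$ be a unit vector and $v=\sum_iw_iv_i$. Set
\begin{equation*}
\mathsf h=1+\sup_{u\ne u'}\frac{|\chi_u-\chi_{u'}|}{|u-u'|^{1/3}}\,,\qquad \mathsf m=\min\bigl(\tfrac12,\|\chi\|_\infty\bigr)\,.
\end{equation*}
We have $w_0=v(1)$ and $w_1=-v'(0)$. Evaluating $v'$ at a point where $|\chi|=\mathsf m$ gives $|w_2|\mathsf m\le4\|v'\|_\infty$. Hence $\mathsf m\le C(\|v\|_\infty+\|v'\|_\infty)$. On the other hand, $v'$ is H\"older continuous with exponent $1/3$ and constant $3\mathsf h$. Comparing $v$ with its tangent on intervals of length $l\le1$, we obtain
\begin{equation*}
\|v\|_\infty+\|v'\|_\infty\le C\bigl(l^{-3/2}\|v\|_2+l^{1/3}\mathsf h\bigr)\,.
\end{equation*}
Choosing for $l$ a small multiple of $(\mathsf m/\mathsf h)^3$ yields $\|v\|_2\ge C^{-1}(\mathsf m/\mathsf h)^{11/2}$. As $w$ was arbitrary, $\|\Sigma^{-1}\|\le C(\mathsf h/\mathsf m)^{11}$.

All moments of $\mathsf h$ are bounded uniformly in $\lambda$. As for $\mathsf m$, divide $[0,1]$ into $j$ equal intervals. The increments of $\chi$ are independent Gaussians with mean $\lambda/j$ and variance $(1-\lambda)^2/j$. Their densities are bounded on $[-1/4j,1/4j]$ uniformly in $\lambda$, as is seen by treating $\lambda\le\frac12$ and $\lambda\ge\frac12$ separately. Thus $\PP(\mathsf m\le x)\le C_jx^j$ for every $j$. This proves (\ref{gram}), and with it the existence of the density.

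Now let $w\in\mathbb R^3$ be arbitrary and possibly random, and set $k=\sum_i(\Sigma^{-1}w)_iv_i$. Then $\langle k,v_i\rangle=w_i$. So $\langle\mathsf Df(\phi_s,Z),k\rangle$ is the derivative of $f$ along the vector
\begin{equation*}
\bigl(\sqrt s\,w_0,\ s^{3/2}(\ii w_1-\kappa w_2)\bigr)\,,
\end{equation*}
and its expectation is $\E[f\,\mathsf D^*k]$. The rotation $\mathcal R$ is the vector $(1,\ii Z)$, which corresponds to $w=s^{-1/2}(1,v_1(0),v_2(0))$. For $s_0/2\le s\le s_0$ we have $|c|s\ge\frac14$ and $\kappa\ge\frac12$. A unit translation of $\zeta_s$ then corresponds to a constant $w$ with $|w|\le Cs^{-1/2}$. In both cases (\ref{skor}), (\ref{gram}) and $\mathsf D\Sigma^{-1}=-\Sigma^{-1}(\mathsf D\Sigma)\Sigma^{-1}$ give $\E(\mathsf D^*k)^2\le C/s$. The bounds on $I_s$ and $J_s$ follow from (\ref{dual}).\qed

\end{document}
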